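\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{princ}[thm]{Principle}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\asa}{\leftrightarrow}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ACAo}{\mathsf{ACA}_0^{\omega}}
\newcommand{\PCA}[1]{\Pi^1_{#1}\text{-}\mathsf{CA}_0}
\newcommand{\Z}{\mathsf{Z}_2}
\newcommand{\QFAC}{\mathsf{QF}\text{-}\mathsf{AC}^{0,1}}
\newcommand{\SEP}{\Sigma\text{-}\mathsf{SEP}}
\newcommand{\IND}{\mathsf{IND}}
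\newcommand{\cocode}{\mathsf{cocode}}
\newcommand{\range}{\mathsf{range}_0}
\newcommand{\enum}{\mathsf{enum}}
\newcommand{\BWC}{\mathsf{BWC}}
\newcommand{\CWO}{\mathsf{CWO}^{\omega}}
\newcommand{\cloq}{\mathsf{cloq}}
\newcommand{\CBN}{\mathsf{CB}\mathbb{N}}
\newcommand{\CUC}{\mathsf{CUC}}
\newcommand{\CUCf}{\mathsf{CUC}_{\mathsf{fin}}}
\newcommand{\UFU}{\mathsf{UFU}}
\newcommand{\Jor}{\mathsf{Jordan}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\HBU}{\mathsf{HBU}}
\newcommand{\NIN}{\mathsf{NIN}}
\newcommand{\alt}{\mathsf{alt}}

\begin{document}
\title[Separating the theorems of Bolzano-Weierstrass and Jordan]{Separating the theorems of Bolzano-Weierstrass and Jordan in higher-order Reverse Mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Countable sets, Bolzano-Weierstrass theorem, Jordan decomposition theorem, Reverse Mathematics, forcing}
\subjclass[2020]{03B30, 03F35, 03E40}

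\begin{abstract}
Normann and Sanders showed that many classical theorems are equivalent, in higher-order Reverse Mathematics, to the principle $\cocode_0$ that countable sets of reals can be enumerated, or to its restriction $\cocode_1$ to sets with a bijection to $\N$. Several of their main equivalences carry a side condition: extra induction, countable choice, or part of the countable union theorem. We decide for each of these conditions whether it is needed. The Bolzano-Weierstrass theorem for countable sets and Cantor's theorems on countable orders are equivalent to $\cocode_0$ outright. The Jordan decomposition theorem is not. It lies strictly between $\cocode_0$ and the enumerability of the discontinuities of regulated functions, even given $\Z^\omega$, quantifier-free countable choice, full induction, and the Heine-Borel theorem. Over $\ACAo$, the principle $\cocode_0$ does not even prove that a function of bounded variation has a point of continuity. We also prove the conjecture of Normann and Sanders on the Cantor-Bernstein theorem.
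\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and caveat}
Analysis produces countable sets in more than one way. A family of disjoint open intervals comes with an injection to $\N$. The discontinuities of a function of bounded variation come instead as a union of finite sets, with an explicit bound on the size of each. For a regulated function one gets finite sets but no bounds. Set theory treats these three situations alike. Whether weak systems do so is a question for Reverse Mathematics (RM), and since it concerns arbitrary sets of reals, it belongs to Kohlenbach's higher-order RM \cite{Koh}.

Normann and Sanders \cite{NS} obtained long series of equivalences for the statement $\cocode_0$ that a set of reals with an injection to $\N$ can be enumerated. Some of these need extra hypotheses. For the Jordan decomposition theorem in particular, they report that they could not do without a fragment of the countable union theorem \cite[Remark 3.24]{NS}. We show that this fragment cannot be avoided, and we settle the other side conditions of their main equivalences as well.

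Throughout, sets and functions of reals are third-order objects and are not given by second-order codes. Numbered references to \cite{NS} follow its arXiv version.

\subsection{From Bolzano-Weierstrass to Jordan and beyond}
We give an overview of the results; the definitions are in Section \ref{prelim}. Write $\BWC_i$ for the Bolzano-Weierstrass theorems, $\Jor$ for the Jordan decomposition theorem, and $\Reg$ for the enumerability of the discontinuities of a regulated function. The following hold over $\ACAo$ by \cite[2.5, 2.11, 2.33--2.35, 3.34, 3.35]{NS}:
\begin{gather}
\cocode_0\asa[\mathsf{X}+\IND_0]\quad\text{for }\mathsf{X}\in\{\BWC_0,\CWO,\cloq,\cloq'\},\tag{EQ1}\label{e1}\\
\cocode_1\asa[\BWC_1+\IND_1],\tag{EQ2}\label{e2}\\
\cocode_0\asa\Jor,\quad\text{assuming }\IND_2+\CUCf,\tag{EQ3}\label{e3}\\
[\cocode_0+\CUCf]\asa\Reg\asa[\Jor+\UFU],\quad\text{assuming }\QFAC.\tag{EQ4}\label{e4}
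\end{gather}
Here the $\IND_i$ are fragments of the full induction scheme $\IND$, while $\CUCf$ and $\UFU$ concern unions of finite sets. We consider four questions.
\begin{itemize}
\item[(Q1)] Are the induction axioms in \eqref{e1}--\eqref{e3} needed?
\item[(Q2)] Are $\CUCf$, $\UFU$, and $\QFAC$ needed in \eqref{e3} and \eqref{e4}?
\item[(Q3)] If $\cocode_0$ does not prove $\Jor$, does it at least prove that functions of bounded variation have points of continuity?
\item[(Q4)] Does the Cantor-Bernstein theorem $\CBN$, added to $\PCA{1}^\omega$, fail to prove $\PCA{2}$, as predicted in \cite[Conjecture 2.17]{NS}?
\end{itemize}

First, $\IND_0$ and $\IND_2$ can be dropped. Let $\enum$ say that the union of a sequence of finite sets is enumerable, and let $\enum'$ say the same when bounds on the sizes are given.

\begin{thm}[$\ACAo$]\label{A}\leavevmode
\begin{enumerate}
\item $\cocode_0\asa\BWC_0\asa[\CBN+\BWC_1]\asa\CWO\asa\cloq\asa\cloq'$.
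\item $\Jor\asa\enum'$. Hence $\CUCf$ alone yields $\cocode_0\asa\Jor$.
\end{enumerate}
\end{thm}

Secondly, all the other side conditions are needed. This is our main result, and it completes the answer to (Q1) and (Q2). Put
\[
\mathsf{T}\equiv\QFAC+\SEP+\IND,
\]
and note that the separation principle $\SEP$ implies $\cocode_0$.

\begin{thm}\label{B}\leavevmode
\begin{enumerate}
\item $\Z^\omega+\mathsf{T}+\HBU$ does not prove $\Jor$.
\item $\Z^\omega+\mathsf{T}+\HBU+\Jor$ proves none of $\enum$, $\CUCf$, $\UFU$, $\Reg$.
\item $\Z^\omega+\IND+\enum+\CUC$ does not prove $\Reg$.
\item $\Z^\omega+\BWC_1^{\mathsf{seq}}$ proves neither $\IND_1$ nor $\cocode_1$.
\end{enumerate}
\end{thm}
Thus, over $\Z^\omega+\IND$, no arrow can be reversed in
\begin{equation}\label{chain}
\Reg\to\enum\to\Jor\to\cocode_0.
\end{equation}

Thirdly, the answer to (Q3) is negative. Let $\NIN_\alt$ say that $[0,1]$ is not the union of a sequence of finite sets, and let $\NIN'_\alt$ say the same for sequences with given bounds.

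\begin{thm}\label{C}\leavevmode
\begin{enumerate}
\item $\ACAo+\Z+\mathsf{T}$ proves neither $\NIN'_\alt$ nor that every function of bounded variation has a point of continuity.
\item $\ACAo+\Z+\mathsf{T}+\Jor$ proves neither $\NIN_\alt$ nor that every regulated function has a point of continuity.
\item $\PCA{1}^\omega+\cocode_0$ proves $\NIN_\alt$.
\end{enumerate}
\end{thm}
Consequently, over $\ACAo+\QFAC+\IND$, neither arrow can be reversed in $\NIN_\alt\to\NIN'_\alt\to\NIN$, where $\NIN$ says that $[0,1]$ has no injection to $\N$. By item (c), the Suslin functional cannot be added in items (a) and (b).

Fourth, the answer to (Q4) is positive, in a strong form.

\begin{thm}\label{D}
For each $k\geq1$, the system $\PCA{k}^\omega+\CBN$ is conservative over $\PCA{k}$ for all second-order sentences. The same holds for $\ACAo+\CBN$ over $\ACA$.
\end{thm}

As to related work, later papers absorb $\CUCf$ into the definition of countability and obtain many equivalences for $\enum$ and $\NIN_\alt$; see \cite{S1,S2} and the survey \cite{NSsurvey}. Sanders and Taranovsky \cite{ST} derive $\cocode_0$ from numerical choice, of which $\UFU$ is an instance. To our knowledge, no separation within \eqref{chain}, or between the three forms of the uncountability of $\R$, has appeared before. The models in \cite{NSunc,NSchoice} refute $\NIN$, and with it all these principles at once. Computability theory points the other way: the functionals that enumerate countable sets and those that perform Jordan decompositions are equivalent for Kleene's S1--S9, given $\exists^2$ \cite{NScomp}.

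The proofs use several known ideas. The gap between one solution and a growing number of solutions parallels the gap between the complexity classes $\mathsf{UP}$ and $\mathsf{FewP}$ \cite{Bei,Wat}, and playing certificates against each other goes back to work on generic oracles \cite{BI}. Section \ref{cohen} uses variants of Cohen's first model for the failure of choice. Theorem \ref{C}(c) adapts Zermelo's well-ordering argument \cite{Zer}, and Theorem \ref{D} adapts the proof of \cite[Theorem 2.16]{NS}.

\subsection{Preliminaries and definitions}\label{prelim}
\subsubsection{Systems of higher-order arithmetic}
We assume familiarity with \cite{Koh,Sim}. The system $\ACAo$ is $\mathsf{RCA}_0^\omega$ plus Kleene's $\exists^2$, or equivalently the search operator $\mu^2$. The system $\PCA{k}^\omega$ adds a functional $\mathsf{S}_k^2$ deciding $\Sigma^1_k$-formulas, $\mathsf{S}^2_1$ being the Suslin functional. The union of these systems is $\Z^\omega$, whereas $\Z$ is ordinary second-order arithmetic. The scheme $\IND$ is induction for all formulas of all finite types. The axiom $\QFAC$ turns $(\forall m)(\exists f\in\N^\N)(Y(f,m)=0)$ into a sequence of witnesses.

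\subsubsection{Some definitions and principles}
Sets of reals are given by characteristic functions. There are arithmetical injections, with arithmetical ranges and inverses, between any two of $\R$, $[0,1]$, $2^\N$, and $\N^\N$. Statements that only concern the size of sets may therefore be read in any of these spaces.

\begin{defi}
A set $A$ is \emph{enumerable} if some sequence includes all its elements. It is \emph{countable} if some $Y:\R\to\N$ is injective on $A$, and \emph{strongly countable} if moreover $Y$ maps $A$ onto $\N$. We write $|A|\leq n$ if $A$ does not contain $n+1$ distinct elements, and call $A$ \emph{finite} if this holds for some $n$.
\end{defi}

\begin{princ}[Countable sets]\leavevmode
\begin{itemize}
\item $\cocode_0$ \textup{(}$\cocode_1$\textup{)}: every \textup{(}strongly\textup{)} countable set is enumerable.
\item $\range$: if $Y$ is injective on $A\subseteq2^\N$, then $\{Y(f):f\in A\}$ exists.
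\item $\BWC_0$ \textup{(}$\BWC_1$\textup{)}: every \textup{(}strongly\textup{)} countable $A\subseteq2^\N$ has a lexicographic supremum. $\BWC_1^{\mathsf{seq}}$ also provides a sequence in $A$ converging to it.
\item $\CBN$: a countable set that includes an infinite sequence of distinct reals is strongly countable.
\item $\CWO$: given two countable well-orders, there is an isomorphism from one of them onto the other or onto an initial segment of the other.
\item $\cloq$: a countable linear order has an isomorphism onto a subset of $\Q$.
\item $\cloq'$: a countable dense linear order without endpoints has an isomorphism onto $\Q$.
\end{itemize}
\end{princ}

\begin{princ}[Unions] For every sequence of sets $(X_n)_{n\in\N}$:
\begin{itemize}
\item $\enum'$: if $g\in\N^\N$ and $|X_n|\leq g(n)$ for all $n$, then $\bigcup_nX_n$ is enumerable.
\item $\enum$ \textup{(}$\CUCf$\textup{)}: if each $X_n$ is finite, then $\bigcup_nX_n$ is enumerable \textup{(}countable\textup{)}.
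\item $\UFU$: if each $X_n$ is finite, there is $g\in\N^\N$ with $|X_n|\leq g(n)$ for all $n$.
\item $\CUC$: if each $X_n$ is enumerable, then so is $\bigcup_nX_n$.
\end{itemize}
\end{princ}
Clearly $\enum\asa[\cocode_0+\CUCf]\asa[\enum'+\UFU]$.

A function $f:[0,1]\to\R$ has \emph{bounded variation} if the sums $\sum_i|f(x_{i+1})-f(x_i)|$ over all partitions have an upper bound. It is \emph{regulated} if its one-sided limits exist everywhere. $\Jor$ says that every function of bounded variation is a difference of two non-decreasing functions. $\Reg$ says that for every regulated function, some sequence includes all its points of discontinuity. Given $\IND$, finite sets are listed by finite sequences. The function that is $2^{-n}$ on $X_n\setminus\bigcup_{i<n}X_i$ and $0$ elsewhere is then regulated whenever all $X_n$ are finite, which gives $\Reg\to\enum$.

\subsubsection{Some further axioms and known results}
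The axiom $\IND_1$ says that if $(\forall n)(\exists!f\in2^\N)(Y(f,n)=0)$, then for each $k$ a finite sequence lists the witnesses for all $n<k$. We do not need the definitions of $\IND_0$ and $\IND_2$.

\begin{princ}[$\SEP$]
Let $\varphi_j(m)\equiv(\exists f\in\N^\N)(Y_j(f,m)=0)$ for $j=0,1$. If no $m$ satisfies both, then some $Z\subseteq\N$ contains all $m$ with $\varphi_0(m)$ and no $m$ with $\varphi_1(m)$.
\end{princ}
\begin{princ}[$\HBU$]
For $\Psi:[0,1]\to\R^+$, finitely many of the intervals $(x-\Psi(x),x+\Psi(x))$ cover $[0,1]$.
\end{princ}

We use the following results, all over $\ACAo$.
\begin{itemize}
\item[(F1)] $\cocode_0$ is equivalent to $\range$ and implies $\BWC_0$, $\CBN$, $\CWO$, $\cloq$, and $\cloq'$ \cite[2.11, 2.15, 2.33--2.35]{NS}.
\item[(F2)] $\cocode_1\to\IND_1$ and $\SEP\to\cocode_0$ \cite[2.4, 3.7]{NS}.
\item[(F3)] Some sequence includes all discontinuities of a given monotone function \cite[3.33]{NS}.
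\item[(F4)] $\HBU$ is equivalent to the statement that for each $Y:2^\N\to\N$, finitely many cylinders $[\overline{f}Y(f)]$ cover $2^\N$ \cite[Theorem 3.3]{NSfound}.
\end{itemize}

\section{Equivalences without extra induction}
\subsection{Bolzano-Weierstrass and theorems going back to Cantor}
The proof in \cite{NS} uses $\IND_0$ to find best finite approximations to a range. We read these off from the supremum instead.

\begin{proof}[Proof of Theorem \ref{A}(a)]
By (F1), it suffices to derive $\range$ from each statement. Let $Y$ be injective on $A\subseteq2^\N$ and put $A_n=\{f\in A:Y(f)=n\}$. We must form the set $\{n:A_n\neq\emptyset\}$.

Assume $\BWC_0$. A \emph{witness} for a binary string $\sigma$ is a code $g\in2^\N$ for a sequence $(g_i)_{i\in\N}$ such that $g_i\in A_i$ if $i<|\sigma|$ and $\sigma(i)=1$, and $g_i=00\dots$ otherwise. Let $B$ consist of all sequences
\[
\langle1,\sigma(0),1,\sigma(1),\dots,1,\sigma(|\sigma|-1),0\rangle*g,\quad\text{where $g$ is a witness for $\sigma$}.
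\]
Each $\sigma$ has at most one witness, so $B$ is countable. It is also non-empty. Let $s=\sup B$. Every initial segment $\overline{s}k$ is extended by an element of $B$. Otherwise the lexicographic predecessor of $\overline{s}k$ among strings of length $k$, followed by ones, would be a smaller upper bound.

Suppose $s(2n)=0$, with $n$ least. An element of $B$ extending $\overline{s}(2n+1)$ comes from a string $\sigma$ of length $n$. Then $\sigma*\langle0\rangle$ has a witness, which gives an element of $B$ above $s$. So $s(2n)=1$ for all $n$. Put $\tau(n)=s(2n+1)$. An element of $B$ extending $\overline{s}(2n)$ yields, by truncation, a witness for $\overline{\tau}n$. As this holds for every $n$, $\tau(n)=1$ implies $A_n\neq\emptyset$. If $\tau(n)=0$ and $A_n\neq\emptyset$, then $\overline{\tau}n*\langle1\rangle$ has a witness, which again gives an element above $s$. Hence $\tau$ defines the required set.

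All-zero strings have witnesses, so $B$ includes an infinite sequence. Thus $\CBN$ makes $B$ strongly countable, and $\CBN+\BWC_1$ also suffices.

Next, let $L$ be the disjoint union of $\N$ and $A$, ordered so that $n\prec f\prec n+1$ for $f\in A_n$. This is a countable well-order. Apply $\CWO$ to $L$ and $\N$. If $Z$ maps $L$ onto an initial segment of $\N$, proper or not, then $A_n\neq\emptyset$ iff $Z(n+1)-Z(n)=2$. If $Z$ maps $\N$ onto an initial segment of $L$, then quantifier-free induction gives $n\preceq Z(2n)$, so $Z$ enumerates all of $L$. In both cases $\exists^2$ provides the required set.

Given $\cloq$, let $Z$ map $L$ isomorphically onto $Q\subseteq\Q$. Then $A_n\neq\emptyset$ iff $Q$ meets the open interval $(Z(n),Z(n+1))$. Given $\cloq'$, insert the element of $A_n$, if there is one, into $\Q$ at the cut $n+\sqrt2$, and let $Z$ map the resulting order isomorphically onto $\Q$. Then $A_n\neq\emptyset$ iff some rational lies above $Z(r)$ for all rationals $r<n+\sqrt2$ and below $Z(r)$ for all rationals $r>n+\sqrt2$. Both conditions are arithmetical.
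\end{proof}

\subsection{Bounded variation}
In \cite{NS}, $\IND_2$ serves to show that functions of bounded variation are regulated. Limits along the rationals are enough, and these need no induction. The forward implication below uses the function from the proof of \cite[Theorem 3.35]{NS}.

\begin{proof}[Proof of Theorem \ref{A}(b)]
Assume $\Jor$, and let $X_n\subseteq[0,1]$ satisfy $|X_n|\leq g(n)$. Put $f(x)=2^{-n}/(g(n)+1)$ for the least $n$ with $x\in X_n$, and $f(x)=0$ if there is no such $n$. The values of $f$ at finitely many distinct points have sum at most $2$. So $f$ has bounded variation, and no interval is contained in $\{y:f(y)>\varepsilon\}$ for $\varepsilon>0$. Hence $f$ is discontinuous at each point of $\bigcup_nX_n$. By $\Jor$ and (F3), this union is enumerable.

Conversely, assume $\enum'$ and let the variation of $f$ be bounded by $v\in\N$. For $x\in(0,1]$, the limit $l(x)$ of $f(q)$ as the rational $q$ increases to $x$ exists. Otherwise $\mu^2$ and primitive recursion would produce an increasing sequence of rationals along which $f$ changes infinitely often by more than a fixed $\varepsilon$. The function $l$ is definable from $\exists^2$. Put
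\[
X_n=\{x\in(0,1]:|f(x)-l(x)|>2^{-n}\}.
\]
Given $x_1<\dots<x_k$ in $X_n$ and $x_0=0$, use $\mu^2$ to find rationals $q_i\in(x_{i-1},x_i)$ with $|f(x_i)-f(q_i)|>2^{-n}$. This shows $|X_n|\leq2^nv$. So there is an enumerated set $D\subseteq[0,1]$ that includes the rationals of $[0,1]$ and all $X_n$.

Let $w(0)=0$. For $x>0$, let $w(x)$ be the supremum of $\sum_{i<k}|f(y_{i+1})-f(y_i)|$ over all partitions $0=y_0<\dots<y_k=x$ with $y_1,\dots,y_{k-1}\in D$. Again $w$ is definable from $\exists^2$. We claim that
\[
w(y)\geq w(x)+|f(y)-f(x)|\quad\text{whenever }x<y.
\]
If $x\in D$, append $y$ to a partition of $[0,x]$. If $x\notin D$, then $f(x)=l(x)$. So we may first replace the endpoint $x$ by a slightly smaller rational, with arbitrarily small error, and then append $y$. By the claim, $w$ and $w-f$ are non-decreasing, and $f$ is their difference.
\end{proof}

The boundary between $\cocode_0$ and $\Jor$ can be located exactly.

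\begin{cor}[$\ACAo$]
For each standard $k\geq1$, the restriction of $\enum'$ to the constant bound $k$ is equivalent to $\cocode_0$. For every unbounded $g$, its restriction to the bound $g$ is equivalent to $\Jor$.
\end{cor}
\begin{proof}
The case $k=1$ is a reformulation of $\cocode_0$. If all $|X_n|\leq k+1$, then each $X_n$ has at most one increasing $(k+1)$-tuple. Enumerating these tuples lists the $X_n$ of size $k+1$ and determines their indices. The remaining sets have size at most $k$.

Now let $g$ be unbounded and let $|X_n|\leq g'(n)$. Choose a strictly increasing $e$ with $g(e(n))\geq g'(n)$. Move $X_n$ to position $e(n)$ and leave the other positions empty. The new sequence has bound $g$ and the same union.
\end{proof}

\begin{rem}
Two items of \cite[Theorem 3.35]{NS} have a further side condition, namely that $\bigcup_{n\leq k}X_n$ is finite if each $X_n$ is. This follows from the base theory $\ACAo+\QFAC$ used there. If the union were not finite, $\QFAC$ and $\mu^2$ would give an infinite sequence of distinct elements in it, and infinitely many of these would lie in one $X_n$.
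\end{rem}

\section{The bigger picture}
\subsection{Introduction}
We now build the models for Theorems \ref{B}--\ref{D}. Each is determined by its maps from Baire space to itself.

\begin{defi}
Let $(N,R)$ be a model of $\ACA$, with $R\subseteq N^N$. A set $\K$ of maps $R\to R$ is a \emph{closed class} if it contains all maps that are arithmetical with parameters in $R$, and is closed under composition, \emph{pairing} $f\mapsto K(f)\oplus L(f)$, and \emph{parallelisation} $\bigoplus_nf_n\mapsto\bigoplus_nK(f_n)$.
\end{defi}

\begin{lem}\label{types}
For each closed class $\K$ there is a model $\M$ of $\ACAo$ whose objects of types $0$, $1$, and $1\to1$ are given by $N$, $R$, and $\K$. Its objects of type $2$ are the maps $f\mapsto K(f)(0)$ with $K\in\K$.
\end{lem}
The proof is in Appendix \ref{app}. If $N=\N$, then $\M$ satisfies $\IND$. We use standard facts about forcing \cite{Jech}. A \emph{ground model} is a countable transitive model of a large enough finite fragment of $\mathsf{ZFC}$.

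\subsection{Generic height functions}\label{generic}
We add a generic function $H$ with finite fibres $H^{-1}(n)$, $n\in\N$. A condition fixes part of $H$ and limits the future growth of each fibre. The limits always leave room for two independent extensions, and this will give $\SEP$.

\subsubsection{The forcing}
Let $V$ be a ground model of $2^{\aleph_0}>\aleph_1$ and put $R=\N^\N\cap V$. The following definitions are made in $V$. They depend on a choice of \emph{mode} and of \emph{kind}, giving four forcings.

An \emph{approximation} is a partial function $p$ on $R$ such that $p^{-1}(n)$ is finite for each $n\in\N$, subject to the mode.
\begin{itemize}
\item In \emph{total mode}, $p$ is countable and has values in $\N$. The \emph{basic maps} are the Borel maps $R\to R$.
\item In \emph{sparse mode}, $|p|\leq\aleph_1$ and $p$ has values in $\N\cup\{\infty\}$. The \emph{basic maps} are all maps $R\to R$.
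\end{itemize}
Two approximations are \emph{compatible} if they agree on their common domain.

A \emph{budget} is a function $h$ on $\N$ with cardinal values, subject to the kind. With each $h$ we associate budgets $h_0\geq h_1\geq\cdots$ of the same kind.
\begin{itemize}
\item In \emph{kind I}, $h$ has finite values and tends to infinity. Put $h_i=\lfloor h/2^{i+1}\rfloor$.
\item In \emph{kind II}, there is $k$ such that $h(n)=0$ for $n<k$ and $h(n)=\aleph_0$ for $n\geq k$. Put $h_i(n)=0$ for $n<i$ and $h_i(n)=h(n)$ otherwise.
\end{itemize}
In both kinds,
\begin{equation}\label{split}
\textstyle\sum_ih_i\leq h,\qquad 5h_2\leq h,\qquad\text{and for each $n$, }h_i(n)=0\text{ for all large }i.
\end{equation}
An approximation $p$ \emph{fits} $h$ if $|p^{-1}(n)|\leq h(n)$ for all $n\in\N$. A \emph{condition} is a pair $(p,h)$ of an approximation and a budget. We put $(q,h')\leq(p,h)$ if $q\supseteq p$ and
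\[
|(q\setminus p)^{-1}(n)|+h'(n)\leq h(n)\quad\text{for all }n\in\N.
\]
Let $G$ be generic over $V$. In kind I, we require $G$ to contain $(\emptyset,\lambda n.n)$. Let $H$ be the union of the approximations in $G$, and put $X_n=H^{-1}(n)$.

\begin{lem}\label{basic}\leavevmode
\begin{enumerate}
\item Each $D\subseteq R$ that is countable in $V$ is included in the domain of some approximation in $G$. So $H$ is total and $H{\restriction}D\in V$.
\item Each $X_n$ is finite, and in kind I, $|X_n|\leq n$.
\item No set that is countable in $V$ includes $\bigcup_nX_n$.
\item If $(p,h)\in G$ and $c\subseteq H$ is countable in $V$, then $c\setminus p$ fits $h$.
\end{enumerate}
\end{lem}
\begin{proof}
Given $(p,h)$ and a countable $D$, map $D\setminus\dom p$ injectively into the infinite set $\{n:h_0(n)>0\}$ and replace $h$ by $h_1$. This gives the density needed for (a). Doing the same with one real outside $D\cup\dom p$ gives (c). For (b), the conditions whose budget vanishes at $n$ are dense, and each of them determines $X_n$. The bound in kind I comes from $(\emptyset,\lambda n.n)$. For (d), use (a) to find $(q,h')\leq(p,h)$ in $G$ with $c\subseteq q$.
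\end{proof}

Fix a numerical coding of $\N\cup\{\infty\}$ and put
\[\textstyle
\widehat H\big(z\oplus\bigoplus_ix_i\big)=z\oplus\lambda i.H(x_i).
\]
By Lemma \ref{basic}(a), $\widehat H$ maps $R$ to $R$. Let $\K$ consist of the finite compositions of $\widehat H$ and basic maps. For each of these generators $K$, the map $z\oplus f\mapsto z\oplus K(f)$ and the parallelisation of $K$ are in $\K$: for $\widehat H$, they are $\widehat H$ itself up to arithmetical rearrangement. Both properties pass to compositions, and the first yields pairing. So $\K$ is a closed class. Let $\M$ be the model given by Lemma \ref{types}. It contains $H$, and so the sequence $(X_n)_{n\in\N}$.

Each type $2$ object $Y$ of $\M$ is given by a \emph{program} in $V$, i.e.\ a finite list of basic maps and calls to $\widehat H$. We may assume there is at least one call. An input $f$ and a sequence of proposed answers to the calls determine, through basic maps, a list of queries $(x_i)_{i\in\N}$ with answers $(v_i)_{i\in\N}$, and an output $e$. If $c=\{(x_i,v_i):i\in\N\}$ is an approximation, we call it a \emph{certificate for $Y(f)=e$}. This notion is defined in $V$. By Lemma \ref{basic}(a),
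\[
\M\models Y(f)=e\quad\text{iff}\quad H\text{ extends some certificate for }Y(f)=e.
\]
In particular, $(p,h)$ forces $Y(f)=e$ if $p$ includes such a certificate. In total mode, present $c$ as the sequence $(x_i,v_i)_{i\in\N}$. The set of pairs $(f,c)$ such that $c$ is a certificate for $Y(f)=e$ is then analytic. It remains so if we require that $c$ is compatible with a given $p$ and that $c\setminus p$ fits a given budget.

\subsubsection{Amalgamating certificates}
Two certificates may contradict each other. The next lemma says that, after a cheap extension, any finitely many surviving certificates can be traded for compatible ones.

\begin{lem}[in $V$]\label{amal}
Let $p$ be an approximation and $b$ a budget. For $m\in\N$, let $\T_m$ be a set of pairs $(f,c)$, where $f\in R$ and $c$ is a countable approximation compatible with $p$. In total mode, assume each $\T_m$ is analytic. Then there is an approximation $q\supseteq p$ such that $q\setminus p$ fits $b$ and the following holds for all $k\in\N$.

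If $(f_i,c_i)\in\T_{m_i}$ for $i<k$, the $f_i$ are distinct, and each $c_i$ is compatible with $q$, then there are $(f'_i,c'_i)\in\T_{m_i}$ for $i<k$ such that the $f'_i$ are distinct and the $c'_i$ are pairwise compatible.
\end{lem}
\begin{proof}[Proof in total mode]
Take a Polish space $T$ and a continuous map from $T$ onto $\bigcup_m\{m\}\times\T_m$. This gives continuous functions $m(t)$, $f(t)$, $x_i(t)$, $v_i(t)$ of $t\in T$, where $m$ and $v_i$ have discrete range. For a countable approximation $q$, put
\[
T_q=\{t\in T:(\forall i)(\forall x\in\dom q)(x_i(t)\neq x\vee v_i(t)=q(x))\}.
\]
This is the set of $t$ whose certificate is compatible with $q$. It is $G_\delta$, hence Polish.

Fix a countable base $\mathcal U$ of $T$ and an injection $e:\mathcal U\times\N\to\{n:b(n)>0\}$. We define increasing approximations $q_\alpha$, starting from $q_0=p$ and taking unions at limits. Suppose that for some $(U,i)$, the set $U\cap T_{q_\alpha}$ is non-empty and $x_i$ is constant on it, with value $x\notin\dom q_\alpha$. Then choose one such pair and put $q_{\alpha+1}=q_\alpha\cup\{(x,e(U,i))\}$. If there is no such pair, stop. The sets $T_{q_\alpha}$ decrease, so no pair $(U,i)$ is used twice. Hence the process stops at a countable stage with some $q$. The function $q\setminus p$ is injective with values in the range of $e$, so it fits $b$.

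For $i,j\in\N$, the set
\[
C_{ij}=\{(s,t)\in T_q^2:x_i(s)=x_j(t)\wedge v_i(s)\neq v_j(t)\}
\]
is closed in $T_q^2$. Suppose it includes a non-empty box $(U\cap T_q)\times(U'\cap T_q)$ with $U,U'\in\mathcal U$. Then $x_i$ is constant on $U\cap T_q$, and its value $x$ is in $\dom q$ because the process has stopped. For $(s,t)$ in the box we get $v_i(s)=q(x)=v_j(t)$, a contradiction. So each $C_{ij}$ is nowhere dense, and comeagre many tuples in $T_q^k$ have pairwise compatible certificates. The tuples $(t_i)_{i<k}$ with $m(t_i)=m_i$ and distinct $f(t_i)$ form an open subset of $T_q^k$, which is non-empty by assumption. The Baire category theorem finishes the proof.
\end{proof}

\begin{proof}[Proof in sparse mode]
Put $c^+=\{x\in\dom c\setminus\dom p:c(x)\neq\infty\}$. If $c$ and $d$ are compatible with $p$ and $c^+\cap\dom d=d^+\cap\dom c=\emptyset$, then they are compatible with each other.

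Call $E\subseteq R$ \emph{small} if $|E|\leq\aleph_1$. Call $m$ \emph{free} if for every small $E$ there is $(f,c)\in\T_m$ with $f\notin E$ and $c^+\cap E=\emptyset$. Call $(m,f)$ \emph{free} if for every small $E$ there is $c$ with $(f,c)\in\T_m$ and $c^+\cap E=\emptyset$. For each $m$ that is not free, fix a small counterexample $E_m$. For each $f\in E_m$ such that $(m,f)$ is not free, fix a small counterexample $E_{m,f}$. The union $E$ of all these sets is small. Let $q$ extend $p$ by the value $\infty$ on $E\setminus\dom p$.

Let $(f_i,c_i)$ be as in the statement. Then $c_i^+\cap E=\emptyset$, so for each $i$, either $m_i$ or $(m_i,f_i)$ is free. By recursion along the lexicographic order of $k\times\omega_1$, we can therefore choose $(f_{i,\alpha},c_{i,\alpha})\in\T_{m_i}$ such that:
\begin{itemize}
\item $c_{i,\alpha}^+$ is disjoint from the domains of all earlier $c_{j,\beta}$;
\item if $m_i$ is not free, then $f_{i,\alpha}=f_i$;
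\item if $m_i$ is free, then $f_{i,\alpha}$ differs from $f_0,\dots,f_{k-1}$ and all earlier $f_{j,\beta}$.
\end{itemize}
For fixed $i$, the sets $c^+_{i,\alpha}$ are pairwise disjoint, so a countable set meets only countably many of them. We can thus choose $\alpha_{k-1},\dots,\alpha_0$, in this order, so that $c^+_{i,\alpha_i}$ is disjoint from $\dom c_{j,\alpha_j}$ for all $j>i$. The pairs $(f_{i,\alpha_i},c_{i,\alpha_i})$ are as required.
\end{proof}

\subsubsection{Jordan's theorem and countable sets}
\begin{thm}\label{models}\leavevmode
\begin{enumerate}
\item In all four cases, $\M$ satisfies $\ACAo+\Z+\mathsf{T}$.
\item In kind I, $\enum'$ fails. In kind II, $\enum'$ holds and $\enum$ fails.
\item In sparse mode, $\M$ satisfies $\Z^\omega+\HBU$.
\end{enumerate}
\end{thm}
\begin{proof}
The numbers and reals of $\M$ are those of $V$, so $\Z$ and $\IND$ hold. In sparse mode, the functionals $\mathsf{S}_k^2$ of $V$ are given by basic maps, so $\Z^\omega$ holds. The two failures in (b) follow from Lemma \ref{basic}(b) and (c). For each remaining principle, we take a condition $(p,h)$ forcing its hypothesis and find an extension forcing its conclusion. This suffices by genericity.

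\smallskip
\emph{Countable choice.} Let $(p,h)$ force $(\forall m)(\exists f)(Y(f,m)=0)$. Work in $V$ and put $p_0=p$. Suppose $p_m\setminus p$ fits $h_1+\dots+h_m$. Then $(p_m,h_{m+1})\leq(p,h)$. So there are $f_m\in R$ and $p_{m+1}\supseteq p_m$ such that $p_{m+1}\setminus p_m$ fits $h_{m+1}$ and $p_{m+1}$ includes a certificate for $Y(f_m,m)=0$. By \eqref{split}, $q=\bigcup_mp_m$ is an approximation and $(q,h_0)\leq(p,h)$. This condition forces that $(f_m)_{m\in\N}$ is a sequence of witnesses.

\smallskip
\emph{Separation.} Let $(p,h)$ force that no $m$ satisfies both $\varphi_0(m)$ and $\varphi_1(m)$. Put $b=h_2$. For $j=0,1$, let $\T_{2m+j}$ consist of the pairs $(\langle j\rangle*f,c)$ such that $c$ is a certificate for $Y_j(f,m)=0$, $c$ is compatible with $p$, and $c\setminus p$ fits $2b$. Take $q$ from Lemma \ref{amal}, so that $(q,b)\leq(p,h)$. Let $Z\in V$ be the set of $m$ such that some certificate in $\T_{2m}$ is compatible with $q$.

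Suppose $(q,b)\in G$. By Lemma \ref{basic}(d), every certificate $c\subseteq H$ is compatible with $q$ and is such that $c\setminus p$ fits $2b$. Hence $\varphi_0(m)$ implies $m\in Z$. If $m\in Z$ and $\varphi_1(m)$ holds, then Lemma \ref{amal} gives compatible certificates $c$ from $\T_{2m}$ and $d$ from $\T_{2m+1}$. As $5b\leq h$, we have $(p\cup c\cup d,b)\leq(p,h)$. This condition forces $\varphi_0(m)\wedge\varphi_1(m)$, a contradiction. So $(q,b)$ forces that $Z$ separates.

\smallskip
\emph{The principle $\enum'$ in kind II.} Let $(p,h)$ force that $(Z_m)_{m\in\N}$ is a sequence of subsets of $R$ with $|Z_m|\leq g(m)$, where $g\in R$. Let $\T_m$ consist of the pairs $(f,c)$ such that $c$ is a certificate for $f\in Z_m$, $c$ is compatible with $p$, and $c\setminus p$ fits $h$. Take $q$ from Lemma \ref{amal} with $b=h$. In kind II we have $h+h=h$, so $(q,h)\leq(p,h)$. Put
\[
S_m=\{f:(f,c)\in\T_m\text{ for some $c$ compatible with }q\}.
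\]
By Lemma \ref{basic}(d), $(q,h)$ forces $Z_m\subseteq S_m$. If $S_m$ had $g(m)+1$ elements, Lemma \ref{amal} would give pairwise compatible certificates $c_0,\dots,c_{g(m)}$ from $\T_m$ for distinct reals. Then $(p\cup c_0\cup\dots\cup c_{g(m)},h)\leq(p,h)$ would force $|Z_m|>g(m)$. So each $S_m$ is finite, and $V$ contains an enumeration of $\bigcup_mS_m$.

\smallskip
\emph{Heine-Borel in sparse mode.} We use (F4). Given $Y$ and $(p,h)$, extend $p$ to a total function $H_0\in V$ by the value $\infty$. Running the program of $Y$ with $H_0$ gives a functional $Y_0\in V$. By compactness in $V$, finitely many cylinders $[\overline{f_i}Y_0(f_i)]$ cover $2^\N$. Add to $p$ the certificates for the values $Y_0(f_i)$. This only adds values $\infty$, so the budget $h$ can be kept. The new condition forces $Y(f_i)=Y_0(f_i)$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(a) and (b)]
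Use sparse mode, in kind I for (a) and kind II for (b), and recall that $\Jor\asa\enum'$. In kind II, $\cocode_0$, $\enum'$, and $\IND$ hold, so each of $\CUCf$, $\UFU$, and $\Reg$ would imply $\enum$.
\end{proof}

\subsubsection{The uncountability of $\R$}
\begin{proof}[Proof of Theorem \ref{C}(a) and (b)]
Use total mode, so that $\bigcup_nX_n=R$. Composing $H$ with an arithmetical injection, we may regard it as a map $[0,1]\to\N$ with finite fibres. In kind I these satisfy $|X_n|\leq n$, so $\NIN'_\alt$ fails. The function
\begin{equation}\label{nowhere}
u(x)=\frac{2^{-H(x)}}{H(x)+1}
\end{equation}
has bounded variation, since its finite sums over distinct points are at most $2$. It is positive everywhere and takes arbitrarily small values in every interval, so it is nowhere continuous. In kind II, $\NIN_\alt$ fails and $\Jor$ holds. The function $2^{-H(x)}$ is positive and all its one-sided limits are $0$, so it is regulated and nowhere continuous.
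\end{proof}

\begin{rem}
In total mode and kind I, $\HBU$ fails for $\Psi=u/8$ with $u$ as in \eqref{nowhere}, because finitely many of the intervals have total length at most $1/2$. So $\ACAo+\SEP$ does not prove $\HBU$, contrary to the last clause of \cite[Theorem 3.10]{NS}. The argument given there produces small intervals $[l,r]$ such that neither $[0,r]$ nor $[l,1]$ has a finite subcover, but this does not prevent $[l,r]$ from having one. We have not used that clause.
\end{rem}

The Suslin functional changes the picture, because it recognises well-orders.

\begin{proof}[Proof of Theorem \ref{C}(c)]
Suppose $H:2^\N\to\N$ has finite fibres. For an enumerated set $A\subseteq2^\N$ and $x\in A$, put
\[
\nu_A(x)=\big\langle H(x),\,|\{y\in A:H(y)=H(x)\wedge y<_{\mathrm{lex}}x\}|\big\rangle .
\]
The map $\nu_A:A\to\N$ is injective, is definable from $H$ and $\exists^2$, and does not depend on the enumeration. Define $d(A)\in2^\N$ by $d(A)(n)=1-x(n)$ if $\nu_A(x)=n$, and $d(A)(n)=0$ if there is no such $x$. Then $d(A)\notin A$.

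A \emph{chain} is an enumerated set $A$ with a well-order $\prec$ such that $x=d(\{y\in A:y\prec x\})$ for all $x\in A$. Of any two chains, one is an initial segment of the other. Indeed, their largest common initial segment $C$ is arithmetically definable from them. If $C$ were proper in both, the next element of each would be $d(C)$, contradicting maximality.

Each chain has a canonical code, obtained by indexing its elements and its order through $\nu_A$. Using $H$ and the Suslin functional, form the set $\mathcal C$ of canonical codes of chains with a last element. To such a chain $A$, with last element $x$, assign the pair
\[
\big\langle H(x),\,|\{y\in A:H(y)=H(x)\}|\big\rangle .
\]
This is injective on $\mathcal C$: of two distinct chains, one properly extends the other, so if the first coordinates agree then the second ones differ. By $\cocode_0$, $\mathcal C$ is enumerable. The union $U$ of its members is then a chain, since a descending sequence in $U$ lies in a single member. Appending $d(U)$ gives a chain with code in $\mathcal C$. Hence $d(U)\in U$, a contradiction.
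\end{proof}
We do not know whether $\Z^\omega+\NIN$ proves $\NIN_\alt$.

\subsection{Models with finite supports}\label{cohen}
Let $W$ be obtained from a ground model by adding $\aleph_1$ Cohen reals. Call a finite set $P\subset2^\N$ \emph{generic} if its elements are mutually Cohen generic over $W$, and put $R_P=\N^\N\cap W[P]$. We need two standard facts.
\begin{itemize}
\item[(G1)] If $P\cup Q$ is generic, then $R_P\cap R_Q=R_{P\cap Q}$ and $Q\cap R_P=Q\cap P$.
\item[(G2)] If $P\subseteq Q$ and $Q$ is generic, then $R_P$ is an elementary substructure of $R_Q$ for second-order arithmetic.
\end{itemize}
The first follows from mutual genericity. For the second, any finitely many parameters from $R_P$ lie in an intermediate model generated by $P$ and countably many of the original Cohen reals. Both $W[P]$ and $W[Q]$ are extensions of that model by $\aleph_1$ Cohen reals, and this forcing is weakly homogeneous.

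\subsubsection{Regulated functions and countable choice}
\begin{proof}[Proof of Theorem \ref{B}(c)]
A \emph{scheme over} a generic set $P_0$ is a second-order formula with parameters in $R_{P_0}$ and one further free parameter, subject to two requirements. First, for each generic $P\supseteq P_0$, with the lexicographic list of $P$ as the further parameter, it defines in $R_P$ a map $K_P:R_P\to R_P$. Secondly, $K_P\subseteq K_Q$ whenever $P\subseteq Q$. There are countably many schemes over $P_0$. Each scheme determines sets
\[
Z_m^P=\{f\in R_P:K_P(\langle m\rangle*f)(0)=1\},
\]
and $Z^Q_m\cap R_P=Z^P_m$ for $P\subseteq Q$.

We build $X\subset2^\N$ in $\omega$ stages. At each stage we have a generic set $P$ and a non-empty basic open set $I$. We may enlarge $P$ by points of $I$, keeping it generic, and we may shrink $I$. The set $X$ is the union of the sets $P$. By bookkeeping, we add a new point infinitely often, and we perform each of the following tasks at some stage after its data become available.
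\begin{itemize}
\item For $f\in R_P\cap2^\N$, shrink $I$ so that $f\notin I$.
\item For a scheme over $P$, ask whether $Z^Q_m\neq Z^P_m$ for some $m$ and some generic $Q\supseteq P$ with $Q\setminus P\subseteq I$. If not, do nothing. If so, add the points of $Q\setminus P$ one at a time to find $P'$ with $P\subseteq P'\subset Q$, and $x\in Q\setminus P'$, such that $Z_m^{P'\cup\{x\}}\not\subseteq R_{P'}$. The forcing theorem over $W[P']$ gives a non-empty basic open $J\subseteq I$ such that
\begin{equation}\label{act}
Z_m^{P'\cup\{y\}}\not\subseteq R_{P'}\quad\text{for all $y\in J$ that are Cohen generic over }W[P'].
\end{equation}
Replace $(P,I)$ by $(P',J)$.
\end{itemize}

Let $R$ be the union of the $R_P$ for finite $P\subset X$. Let $\K$ consist of the maps $\bigcup_PK_P$ given by schemes over finite subsets of $X$. Composition, pairing, and parallelisation can be performed on schemes, so $\K$ is a closed class. By (G2), each $R_P$ is elementary in $R$ and the $\mathsf{S}^2_k$ are given by schemes. So the resulting model $\M$ satisfies $\Z^\omega+\IND$. By (G1), the formula `$f\in P$' gives a scheme, so $X$ is a set in $\M$.

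The set $X$ is not enumerable in $\M$, since it is infinite and $X\cap R_P=P$. By the first task, each point of $2^\N\cap R$ has a neighbourhood containing only finitely many points of $X$. Map $X$ into $[0,1]$ by the middle-thirds embedding. In $\M$, the image has no limit points, so its characteristic function is regulated and is discontinuous at each point of the image. Thus $\Reg$ fails.

To verify $\CUC$, let $(Z_m)_{m\in\N}$ be a sequence of enumerable sets in $\M$. It is given by a scheme, which was treated at some stage $(P,I)$. Suppose we acted at that stage, with $m$, $P'$, and $J$. Choose a finite $Q$ with $P'\subseteq Q\subset X$ such that $R_Q$ contains an enumeration of $Z_m$, and choose $y\in X\setminus Q$. Then $y\in J$. By \eqref{act}, $Z_m$ has an element in $R_{P'\cup\{y\}}\setminus R_{P'}$. By (G1) this element is not in $R_Q$, a contradiction.

So we did not act, and $Z_m=Z_m^P$ for all $m$. The sequence $(Z_m)_{m\in\N}$ therefore belongs to $W[P]$. Each $Z_m$ is countable in some $W[Q]$, and hence in $W[P]$, as Cohen forcing preserves cardinals. So $R_P$ contains an enumeration of the union. Finally, finite sets are enumerable in $\M$, so $\CUC$ yields $\enum$.
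\end{proof}

\subsubsection{Strongly countable sets and induction}
\begin{proof}[Proof of Theorem \ref{B}(d)]
Let $a_0,a_1,\dots$ be mutually Cohen generic over $W$. For finite $s\subset\N$, put $W_s=W[\{a_i:i\in s\}]$ and $R_s=\N^\N\cap W_s$, and let $\K_s$ be the set of maps $R_s\to R_s$ in $W_s$. Pass to a non-principal ultrapower, over $\N$, of a large enough initial segment of the set-theoretic universe. We keep the same notation there. Let $N$ be its set of natural numbers, fix a nonstandard $k\in N$, and write $[k]=\{0,\dots,k-1\}$.

Let $S$ be the set of subsets of $[k]$ of standard finite size, and put $R=\bigcup_{s\in S}R_s$. Let $\K$ consist of the restrictions to $R$ of the internal maps $\widetilde K$ on $R_{[k]}$ with the following property: for some $s_0\in S$, we have $\widetilde K{\restriction}R_s\in\K_s$ for all $s\in S$ including $s_0$. This is a closed class. By (G2) and transfer, each $R_s$ with $s\in S$ is elementary in both $R$ and $R_{[k]}$. Hence the resulting model $\M$ satisfies $\Z^\omega$.

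By (G1), the map sending $a_i$ to $i+1$ for $i<k$, and all other reals to $0$, is in $\M$. So the relation
\[
(n<k\wedge f=a_n)\vee(n\geq k\wedge f=00\dots)
\]
has a characteristic function in $\M$, and each $n$ has exactly one witness. No $R_s$ with $s\in S$ contains all $a_n$ with $n<k$. Thus $\IND_1$ fails, and so does $\cocode_1$ by (F2).

Now let $B\subseteq2^\N$ be strongly countable in $\M$ via $Y$. Take internal extensions $\widetilde B$ and $\widetilde Y$ with a common $s_0$. For $d\in N$, put $S_d=\{s:s_0\subseteq s\subseteq[k]\wedge|s|\leq d\}$. The internal statement
\[
(\forall n\in N)(\exists s\in S_d)(\exists f\in\widetilde B\cap R_s)(\widetilde Y(f)=n)
\]
holds for all nonstandard $d$, since $Y$ maps $B$ onto $N$. By underspill it holds for a standard $d$. Then $S_d\subseteq S$, and the injectivity of $Y$ on $B$ gives
\[\textstyle
B=\bigcup_{s\in S_d}(\widetilde B\cap R_s).
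\]
The set $S_d$ is internally finite, so one of the non-empty sets $\widetilde B\cap R_s$ has the largest supremum. This set belongs to $W_s$. By transfer, $R_s$ contains its supremum and a sequence of its elements converging to that supremum. These witness $\BWC_1^{\mathsf{seq}}$ for $B$.
\end{proof}
In particular, the entry with superscript $\mathsf{seq}$ in the second line of display (EQ) of \cite{NS} also requires $\IND_1$.

\subsection{The Cantor-Bernstein theorem}
\begin{proof}[Proof of Theorem \ref{D}]
By the completeness theorem, it suffices to expand each countable model $(N,R)$ of $\ACA$ to a model of $\ACAo+\CBN$ that contains $\mathsf{S}^2_k$ whenever $(N,R)$ satisfies $\PCA{k}$. Let $\K$ consist of all maps $K:R\to R$ such that for each sequence $(f_n)_{n\in N}$ coded in $R$, the sequence $(K(f_n))_{n\in N}$ is coded in $R$. This is a closed class. If $\Pi^1_k$-comprehension holds, then $\mathsf{S}^2_k$ is in the resulting model $\M$.

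Let $A$ be a set in $\M$ that includes an infinite sequence of distinct reals. If $A$ is enumerable, then it has an enumeration without repetitions, whose inverse is a bijection to $N$ in $\M$.

Suppose $A$ is not enumerable. Externally, list $N$ as $n_0,n_1,\dots$ and the ranges of the sequences coded in $R$ as $D_0,D_1,\dots$. We build an increasing sequence of partial injections from $A$ to $N$. Each will be coded in $R$, with enumerated domain, and will omit unboundedly many values. Start with the empty map. At step $j$, if $n_j$ is not yet a value, assign it to an element of $A$ outside the current domain. Such an element exists because $A$ is not enumerable. Then extend the map to $A\cap D_j$, using only every second unused value. This is possible by arithmetical comprehension, since $A\cap D_j$ is coded in $R$.

The union of these maps is a bijection from $A$ to $N$. Extend it by $0$ outside $A$. Its restriction to each $D_j$ is coded in $R$, so it belongs to $\M$. Hence $A$ is strongly countable.
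\end{proof}
Since $\PCA{1}$ does not prove $\PCA{2}$ \cite{Sim}, this establishes \cite[Conjecture 2.17]{NS}.

\appendix
\section{Type structures from closed classes}\label{app}
The construction below is the one used for function spaces of quasi-Borel spaces \cite{HKSY}. Hunter \cite{Hun} obtains related expansions from term models.

\begin{proof}[Proof of Lemma \ref{types}]
By recursion on the type $\sigma$, we define a set $M_\sigma$ and a set $P_\sigma$ of maps $R\to M_\sigma$. Put $M_0=N$ and $P_0=\{\lambda f.K(f)(0):K\in\K\}$, and
\begin{align*}
M_{\sigma\to\tau}&=\{u:M_\sigma\to M_\tau\mid u\circ\alpha\in P_\tau\text{ for all }\alpha\in P_\sigma\},\\
P_{\sigma\to\tau}&=\{\phi:R\to M_{\sigma\to\tau}\mid\lambda f.\phi(K(f))(\alpha(f))\in P_\tau\text{ for all }K\in\K,\ \alpha\in P_\sigma\}.
\end{align*}
Directly from these definitions, each $P_\sigma$ contains the constant maps and is closed under precomposition with members of $\K$.

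Call $u:M_{\sigma_1}\times\dots\times M_{\sigma_k}\to M_\tau$ \emph{admissible} if $\lambda f.u(\alpha_1(f),\dots,\alpha_k(f))\in P_\tau$ whenever $\alpha_i\in P_{\sigma_i}$ for all $i$. Projections, constants, and application are admissible, and admissible maps are closed under composition. By the two properties of the $P_\sigma$ just noted, currying an admissible map in its last argument gives an admissible map. So the structure contains the curried form of every admissible map and is closed under $\lambda$-abstraction. In particular, it contains the combinators.

Next, $M_1=R$ and $P_1=\K$. The inclusions from right to left follow from composition and pairing with arithmetical maps. If $u\in M_1$, then $\lambda f.u(f(0))\in P_0$. Parallelising and evaluating at $\bigoplus_n(\langle n\rangle*00\dots)$ shows $u\in R$. If $\phi\in P_1$, then the map $\langle n\rangle*f\mapsto\phi(f)(n)$ is in $P_0$, and parallelising over $n$ shows $\phi\in\K$. It follows that $M_{1\to1}=\K$ and $M_2=P_0$.

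By pairing, every arithmetical functional with finitely many arguments of types $0$ and $1$ is admissible. This provides the arithmetical operations, $\exists^2$, and $\mu^2$. It also provides the recursor $\mathbf{R}_0$, whose binary function argument is converted to type $1$ by a $\lambda$-term. Extensionality holds because all objects of higher type are functions. Every quantifier-free formula is equivalent to an equation $t=0$. So quantifier-free induction follows from $\lambda n.t\in R$, and $\mathsf{QF}\text{-}\mathsf{AC}^{1,0}$ is witnessed by $\lambda f.\mu(\lambda n.t)$.
\end{proof}

\end{document}
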